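\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GD}{\mathcal G}
\newcommand{\Sc}{\mathcal S}
\newcommand{\xb}{\mathbf x}
\newcommand{\eb}{\mathbf e}
\newcommand{\mb}{\mathbf m}
\newcommand{\Fb}{\mathbf F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pd}{P_{\mathrm{dimer}}}
\newcommand{\Pl}{P_{\Delta}}

\title{Cycle Rooted Spanning Forests and the Critical Ising Model:\\ a Local Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The critical Ising model on a periodic isoradial graph $G$ corresponds to a dimer model on the Fisher graph $\GD$. De Tili\`ere proved that the cycle rooted spanning forests (CRSFs) counted by the characteristic polynomial of this dimer model can be built explicitly from the critical CRSFs of $G/\ZZ^2$, with weights and homology preserved. We give a short, self-contained proof of her theorem. Once forests are encoded by Temperley's bijection, the construction consists of independent choices at the edges of $G/\ZZ^2$. A count of edges shows that every configuration is obtained exactly once, and the total weight is a product of local factors.
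\end{abstract}

\section{Introduction}

By a theorem of Fisher \cite{Fisher}, the Ising model on a planar graph $G$ can be studied as a dimer model on a decorated graph $\GD$. Suppose that $G$ is isoradial and $\ZZ^2$-periodic and that the Ising model is critical. Boutillier and de Tili\`ere \cite{BdT1,BdT2} found that the characteristic polynomial of the dimer model is then a constant multiple of that of Kenyon's critical Laplacian \cite{Kenyon}. By Forman's formula \cite{Forman}, the Laplacian polynomial counts \emph{cycle rooted spanning forests} (CRSFs) of the toroidal graph $G_1=G/\ZZ^2$.

In \cite{dT1}, de Tili\`ere explained this identity in terms of configurations. She showed that the dimer polynomial counts a class of CRSFs of $\GD_1=\GD/\ZZ^2$, called \emph{essential}, and proved the following result. Its precise form is Theorem~\ref{thm:main} of Section~\ref{sec:statement}.

\begin{thm}[\cite{dT1}]\label{thm:loose}
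Let $G$ be an infinite, $\ZZ^2$-periodic isoradial graph carrying the critical Ising model. The essential CRSFs of $\GD_1$ counted by the dimer characteristic polynomial can be constructed explicitly from the CRSFs of $G_1$ counted by the Laplacian characteristic polynomial. The construction preserves homology and, up to an explicit constant, weights.
\end{thm}

The proof in \cite{dT1}, the only earlier one that we know, works with a forest and its dual. It grows the forests of $\GD_1$ one edge at a time by primal/dual moves. This requires a case analysis of edge replacements in a CRSF, a classification of the moves that keep a forest essential, reverse moves to show that every forest is reached exactly once, and an induction for the weights.

We replace these steps by a count. By Temperley's bijection, a forest and its dual amount to an assignment in which each vertex and each face takes one incident edge, and each edge is taken once. An edge $\eb$ of $G_1$ appears in $\GD_1$ as a \emph{dumbbell}, two triangles joined by an edge. In an essential forest, six of the seven edges of the dumbbell are taken by its own vertices and faces. The seventh is taken by a face of $\GD_1$ that stands for a vertex or a face of $G_1$, and we give $\eb$ to that vertex or face. This defines a forest of $G_1$ and its dual. To go back, one fills in the dumbbells independently.

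Let us specify what comes from earlier work.
\begin{itemize}
\item The function $f$ of Section~\ref{sec:tree} is from \cite{BdT2}. The forest expansion of the dimer polynomial, the cancellation in Lemma~\ref{lem:essential}, the passage to pairs of dual forests, and the idea of reading the forest of $G_1$ at the centers of the decorations are from \cite{dT1}. We prove again all that we use.
\item Temperley's bijection \cite{Temperley} was extended to general planar graphs in \cite{KPW}; for the torus see \cite{DG,Sun}. The closest precedent for our use of it is de Tili\`ere's later paper \cite{dT2}. There it is the last step of a relation between spanning trees and a bipartite dimer model on a finite planar graph, and the Fisher graph does not appear.
\item Our one statement about homology, Lemma~\ref{lem:flip}, is equivalent to the homological part of the proposition on licit moves in \cite[Section 5.3]{dT1}. It also follows from the height change formula of \cite{DG}, see also \cite[Proposition 2.1]{Sun}. We give a direct proof by counting cycles.
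\item Cimasoni \cite{Cimasoni} gave another proof of the identity between the two polynomials, using Kac--Ward matrices. It does not involve forests of $\GD_1$, so it does not yield Theorem~\ref{thm:loose}.
\end{itemize}

\noindent\textbf{Outline of the paper}
\begin{description}
\item[\normalfont Section \ref{sec:models}:] Isoradial graphs, the Fisher graph and its Kasteleyn matrix.
\item[\normalfont Section \ref{sec:poly}:] The two characteristic polynomials and Forman's formula.
\item[\normalfont Section \ref{sec:tree}:] Essential forests. Precise form of Theorem~\ref{thm:loose}.
\item[\normalfont Section \ref{sec:matchings}:] Pairs of dual forests seen as matchings.
\item[\normalfont Section \ref{sec:proof}:] The construction, its effect on homology, and its weight.
\end{description}

\section{Critical Ising model and Fisher graph}\label{sec:models}

Let $G$ be an infinite graph in the plane, invariant under a lattice of translations identified with $\ZZ^2$. We assume that $G$ is \emph{isoradial}: each face is inscribed in a unit circle whose center lies in the closed face. The ends of an edge $\eb$ and the centers of the two adjacent faces form a rhombus, whose angle at the ends of $\eb$ is written $2\theta_\eb$, with $0<\theta_\eb<\frac\pi2$. Adding angles around a vertex $\xb$, and around the center of a face $\phi$, gives
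\begin{equation}\label{eq:angles}
\sum_{\eb\ni\xb}\theta_\eb=\pi,\qquad \sum_{\eb\in\partial\phi}\Bigl(\frac\pi2-\theta_\eb\Bigr)=\pi .
\end{equation}
The \emph{critical Ising model} has coupling constants $J_\eb=\frac12\log\frac{1+\sin\theta_\eb}{\cos\theta_\eb}$.

In the \emph{Fisher graph} $\GD$, a vertex $\xb$ of degree $d$ becomes a \emph{decoration}: a ring of triangles $t_1,\dots,t_d$, one for each edge at $\xb$, numbered counterclockwise. The vertices of $t_k$ are $v_k,w_k,z_k$ in counterclockwise order, and consecutive triangles are joined by the \emph{inner edges} $w_kz_{k+1}$. An edge $\eb$ of $G$ becomes a \emph{long edge} $vv'$ between its two triangles. The long edge and the six sides of these triangles form the \emph{dumbbell} of $\eb$, see Figure~\ref{fig:dumbbell}. In this dumbbell we write $\theta=\theta_\eb$ and $q=e^{i\theta}$.

Besides triangles, $\GD$ has a \emph{central face} for each vertex of $G$ and a \emph{large face} for each face of $G$. We identify these faces with the vertices and faces of $G$ that they stand for.

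\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[thick] (-1,0)--(-2.2,.7)--(-2.2,-.7)--cycle;
\draw[thick] (1,0)--(2.2,.7)--(2.2,-.7)--cycle;
\draw[thick] (-1,0)--(1,0);
\draw[dashed] (-2.2,.7)--(-3,1.3) (-2.2,-.7)--(-3,-1.3)
              (2.2,.7)--(3,1.3) (2.2,-.7)--(3,-1.3);
\node at (-.9,.25) {$v$};   \node at (.9,.28) {$v'$};
\node at (-2.05,.93) {$w$}; \node at (-2.05,-.93) {$z$};
\node at (2.05,.97) {$z'$}; \node at (2.05,-.95) {$w'$};
\node at (-1.8,0) {$t$};    \node at (1.8,0) {$t'$};
\node at (-3.5,0) {\small central face}; \node at (3.5,0) {\small central face};
\node at (0,1) {\small large face};      \node at (0,-1) {\small large face};
\end{tikzpicture}
\caption{The seven edges of a dumbbell. Inner edges are dashed.}\label{fig:dumbbell}
\end{figure}

The dimer model given by Fisher's correspondence has weight $\nu=\coth J_\eb=\cot\frac\theta2$ on long edges and $\nu=1$ on the others. As in \cite{dT1}, fix a periodic orientation of $\GD$ in which every face has an odd number of clockwise edges and every triangle is oriented $v\to z\to w\to v$. For adjacent $x,y$, let $\eps_{x,y}=1$ if $x\to y$ and $\eps_{x,y}=-1$ otherwise. The \emph{Kasteleyn matrix} has entries $K_{x,y}=\eps_{x,y}\nu_{xy}$ for adjacent vertices and $0$ elsewhere.

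\section{Characteristic polynomials}\label{sec:poly}

Let $\chi=(\chi_1,\chi_2)$ be two variables, and put $\chi^u=\chi_1^{u_1}\chi_2^{u_2}$ for $u\in\ZZ^2$. The Fourier transform of a periodic matrix $A$ is the finite matrix $A_1(\chi)_{x,y}=\sum_uA_{x,y+u}\,\chi^u$, where $x,y$ run over representatives of the vertices modulo $\ZZ^2$. Given periodic complex weights $\rho$ on the oriented edges of $G$ or $\GD$, define the Laplacian
\[
(\Delta^\rho g)_x=\sum_{y\sim x}\rho(x,y)\,(g_x-g_y).
\]
The \emph{dimer} and \emph{Laplacian characteristic polynomials} are
\[
\Pd(\chi)=\det K_1(\chi),\qquad \Pl(\chi)=\det\Delta^{\tan}_1(\chi),
\]
where $\Delta^{\tan}$ is the positive Laplacian of $G$ with Kenyon's weights $\tan\theta_\eb$.

An \emph{oriented CRSF} (OCRSF) of a toroidal graph is a choice $F$ of one outgoing edge at each vertex that creates no contractible cycle. An edge followed by its reverse counts as a contractible cycle. Each component of $F$ then contains one cycle $\gamma$, which is directed and simple. Its homology class $[\gamma]\in\ZZ^2$ is a primitive vector. We write $\rho(F)$ for the product of the weights of the edges of $F$.

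\begin{lem}[\cite{Forman}]\label{lem:forman}
With the sum running over the OCRSFs of the quotient graph,
\[
\det\Delta^\rho_1(\chi)=\sum_F\rho(F)\prod_{\gamma\subset F}\bigl(1-\chi^{[\gamma]}\bigr).
\]
\end{lem}

\begin{proof}
Row $x$ is the sum, over the edges $e$ from $x$ to some $y+u$, of $\rho(e)(\delta_x-\chi^u\delta_y)$, where the $\delta_x$ are the basis vectors. Expand the determinant by linearity in each row. A term corresponds to a choice $F$ of one edge out of each vertex. It equals $\rho(F)$ times a block triangular determinant, with a factor $1$ for each vertex outside the cycles and a factor $1-\chi^{[\gamma]}$ for each cycle $\gamma$. The latter vanishes when $\gamma$ is contractible.
\end{proof}

\section{Forests counted by the Kasteleyn matrix}\label{sec:tree}

\subsection{The Kasteleyn matrix as a Laplacian}

The function $f$ on the vertices of $\GD$ used in \cite{dT1} is given by $|f_w|=1$ and the rules
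\begin{equation}\label{eq:f}
f_z=-qf_w,\qquad f_v=(1-q)f_w,\qquad f_{w_k}=\eps_{z_{k+1},w_k}f_{z_{k+1}},\qquad f_{v'}=i\eps_{v,v'}f_v .
\end{equation}
These determine $f$ up to a constant of modulus one, which plays no role.

To see that $f$ exists, we check that the prescribed ratios $f_y/f_x$ multiply to $1$ around each face. This is clear for triangles. The other faces have even length, so the signs $\eps_{x,y}$ multiply to $-1$ around them. After division by these signs, each stretch $w_k,z_k,w_{k-1}$ of a central face contributes $e^{i\theta}$. Each stretch $w,v,v',z'$ of a large face, with the inner edge that follows, contributes $-iq=e^{-i(\pi/2-\theta)}$. By \eqref{eq:angles}, these contributions also multiply to $-1$.

Give the oriented edge $(x,y)$ the weight $\omega(x,y)=f_x\overline{f_y}K_{x,y}$. From \eqref{eq:f} and $|1-q|^2\cot\frac\theta2=2\sin\theta$, the edges leaving the vertices of a triangle have weights
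\begin{equation}\label{eq:omega}
\begin{aligned}
\omega(w,v)&=1-\bar q,&\qquad \omega(w,z)&=\bar q,&\qquad \omega(w,\text{inner})&=-1,\\
\omega(z,v)&=q-1,& \omega(z,w)&=-q,& \omega(z,\text{inner})&=1,\\
\omega(v,z)&=1-\bar q,& \omega(v,w)&=q-1,& \omega(v,v')&=\bar q-q.
\end{aligned}
\end{equation}
Each line sums to zero. Hence $\Delta^\omega=-DKD^*$, where $D$ is the diagonal matrix with entries $f_x$.

Following \cite{dT1}, we normalize the dimer polynomial as $\Pd^0(\chi)=\det(D^*KD)_1(\chi)$. By \eqref{eq:f}, $f_w^{-2}$ is a fixed multiple of the unit vector from $\xb$ to the center of the large face adjacent to $w$, where $\xb$ is the decoration of $w$. So $f^2$ is periodic, as are the ratios in \eqref{eq:f}, and therefore $f_{x+u}=\sigma^uf_x$ for some $\sigma\in\{\pm1\}^2$. Since $\GD_1$ has an even number of vertices,
\begin{equation}\label{eq:gauge}
\Pd^0(\chi)=\Bigl(\prod_{x\in V(\GD_1)}|f_x|^2\Bigr)\Pd(\sigma_1\chi_1,\sigma_2\chi_2)=\det\Delta^\omega_1(\chi).
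\end{equation}
The signs $\sigma$ reflect the choice of orientation; they equal $1$ when $f$ is periodic.

\subsection{Essential OCRSFs}

\begin{defi}\label{def:essential}
An OCRSF of $\GD_1$ is \emph{essential} if, in each decoration, either every $z_k$ points along its inner edge (\emph{type} $+1$), or every $w_k$ does (\emph{type} $-1$).
\end{defi}

These are the essential OCRSFs of \cite{dT1}, where the types are called \emph{cw} and \emph{cclw}. The further conditions listed there follow from the absence of contractible cycles.

\begin{lem}\label{lem:essential}
$\displaystyle \Pd^0(\chi)=\sum_{F\text{ essential}}\omega(F)\prod_{\gamma\subset F}\bigl(1-\chi^{[\gamma]}\bigr).$
\end{lem}

\begin{proof}
By \eqref{eq:gauge} and Lemma~\ref{lem:forman}, the formula holds with the sum over all OCRSFs. Call a triangle \emph{bad} if neither $w$ nor $z$ points along its inner edge. An essential OCRSF has no bad triangle. Conversely, suppose that $F$ has none. If $z_{k+1}$ uses its inner edge, then $w_k$ cannot, so $z_k$ does, and so on around the decoration. If no $z_k$ does, then every $w_k$ does. Thus $F$ is essential.

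In a bad triangle, $(w,z)$ point to $(v,v)$, $(z,v)$ or $(v,w)$. In each case both are led to $v$, which must use the long edge. Passing from one case to another changes neither the homotopy classes of the cycles nor the set of bad triangles. Doing so at the first bad triangle, for a fixed order, groups the non-essential OCRSFs in triples. Each triple contributes zero, because
\[
(1-\bar q)(q-1)+\bar q(q-1)-(1-\bar q)q=0.\qedhere
\]
\end{proof}

\subsection{Statement of the theorem}\label{sec:statement}

A \emph{pair} of a toroidal graph consists of an OCRSF $F$ of the graph and an OCRSF $F^*$ of the dual graph, such that $F^*$ crosses exactly the edges absent from $F$. A pair of $\GD_1$ is \emph{essential} if $F$ is. Let $H(F,F^*)\in\ZZ^2$ be the sum of the classes of all cycles of $F$ and $F^*$. For $k\in\ZZ$ and a primitive vector $H_0$, put $\mu(2kH_0)=(-\chi^{H_0})^k$. This defines a signed monomial $\mu(H)$ for every $H\in2\ZZ^2$.

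\begin{thm}\label{thm:main}
Let $G$ be an infinite, $\ZZ^2$-periodic isoradial graph. The two polynomials count, respectively, the pairs of $G_1$ and the essential pairs of $\GD_1$:
\begin{equation}\label{eq:pairs}
\Pl=\sum_{(\Fb,\Fb^*)}\Bigl(\prod_{\eb\in\Fb}\tan\theta_\eb\Bigr)\mu\bigl(H(\Fb,\Fb^*)\bigr),\qquad
\Pd^0=\sum_{(F,F^*)\text{ essential}}\omega(F)\,\mu\bigl(H(F,F^*)\bigr).
\end{equation}
Definition~\ref{def:family} below assigns to each pair $(\Fb,\Fb^*)$ of $G_1$ an explicit family $\Sc(\Fb,\Fb^*)$ of essential pairs of $\GD_1$, with the following properties.
\begin{enumerate}
\item Every essential pair of $\GD_1$ belongs to exactly one family.
\item Every $(F,F^*)\in\Sc(\Fb,\Fb^*)$ satisfies $H(F,F^*)=H(\Fb,\Fb^*)$.
\item With $\mathbf C=2^{4|E(G_1)|+|V(G_1)|}\prod_{\eb\in E(G_1)}\sin^2\frac{\theta_\eb}2\,\cos\theta_\eb$,
\[
\sum_{(F,F^*)\in\Sc(\Fb,\Fb^*)}\omega(F)=\mathbf C\prod_{\eb\in\Fb}\tan\theta_\eb .
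\]
\end{enumerate}
\end{thm}

This is the main theorem of \cite{dT1}, in the detailed form given in Section 6 of that paper. There $H$ is written $NH_0$, with $H_0$ the reference number and $N$ the signed number of cycles. Point~2 then says that the two pairs have the same $N$, and the same $H_0$ unless $N=0$.

\section{Pairs of dual OCRSFs as matchings}\label{sec:matchings}

In this section $\Gamma$ is any finite graph on the torus whose faces are discs. Loops and multiple edges are allowed.

\subsection{Temperley's bijection}

The vertices and faces of $\Gamma$ are called \emph{sites}. Draw $\Gamma$ and its dual together. Each edge crosses its dual at a \emph{midpoint}, from which four \emph{half-edges} lead to sites. The half-edges cut the torus into quadrilaterals. A \emph{matching} of $\Gamma$ is a set of half-edges covering each site and each midpoint exactly once. We say that a site \emph{takes} the edge to whose midpoint it is matched. If the site meets this edge twice, the half-edge is understood to be specified.

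\begin{lem}\label{lem:temperley}
Keeping the first half of each oriented edge is a bijection from pairs to matchings. An OCRSF $F$ with $n$ cycles belongs to $2^n$ pairs $(F,F^*)$. The forests $F^*$ have $n$ cycles, and differ only by the orientations of these cycles.
\end{lem}

\begin{proof}
A pair clearly gives a matching. Conversely, a matching gives one outgoing edge at each site, and uses each edge or its dual exactly once. Suppose that it creates a contractible cycle, which by duality we may assume to lie in $\Gamma$. The sites strictly inside this cycle are matched with the edges strictly inside it. This is impossible, since by Euler's formula the sites outnumber the edges by one.

The cycles of an OCRSF $F$ cut the torus into $n$ annuli. The branches of $F$ do not disconnect an annulus, so the faces in it are connected by the duals of the edges absent from $F$. By Euler's formula, the open annulus contains as many sites as edges. Its vertices account for its edges in $F$, so this connected dual graph has as many edges as vertices. It therefore has one cycle, and exactly two orientations with one edge leaving each vertex. Each of the resulting $2^n$ choices is a matching, hence a pair.
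\end{proof}

From now on we identify pairs with matchings.

\begin{proof}[Proof of \eqref{eq:pairs}]
Let $\gamma_1,\dots,\gamma_n$ be the cycles of $F$, and $\gamma_1^*,\dots,\gamma_n^*$ the dual cycles. They are all disjoint, hence parallel, so the two orientations of $\gamma_j^*$ give $[\gamma_j]+[\gamma_j^*]=0$ and $2[\gamma_j]$. Since $\mu$ is multiplicative on $2\ZZ[\gamma_1]$,
\[
\sum_{F^*}\mu\bigl(H(F,F^*)\bigr)=\prod_{j=1}^n\bigl(1-\chi^{[\gamma_j]}\bigr).
\]
Substitute this into Lemmas~\ref{lem:forman} and~\ref{lem:essential}.
\end{proof}

\subsection{Flips}

If a matching contains two opposite sides of a quadrilateral, replacing them by the other two sides gives another matching. This operation is called a \emph{flip}.

\begin{lem}\label{lem:flip}
If the matchings $m$ and $m'$ differ by a flip, then $H(m)=H(m')$.
\end{lem}

\begin{proof}
Two disjoint, oriented, non-contractible simple cycles cut the torus into two annuli. So if an arc joins the cycles without otherwise meeting them, then
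\begin{itemize}
\item[$(*)$] their classes are opposite when the arc is attached to both on the left or to both on the right, and equal otherwise.
\end{itemize}
Draw the quadrilateral as a square, with its vertex $x$ at the south-west corner and its face $t$ at the north-east corner. Say that $m$ contains the horizontal sides and $m'$ the vertical ones. When oriented away from $x$ and $t$, the horizontal sides have the square on their left and the vertical sides have it on their right.

Call a cycle \emph{special} if it passes through $x$ or $t$. The other cycles are common to $m$ and $m'$. By Lemma~\ref{lem:temperley}, each matching has as many primal cycles as dual ones, which leaves two cases.

\emph{Case 1: each of $m,m'$ has zero or two special cycles.} Two special cycles of the same matching are joined by a segment across the square, so their classes cancel by $(*)$.

\emph{Case 2: $m$ and $m'$ each have one special cycle, $\gamma$ and $\gamma'$, and these are both primal or both dual.} By duality, assume that they pass through $x$. Then $\gamma$ runs east through the south-east corner, and $\gamma'$ runs north through the north-west corner. Start an arc at the south-east corner, go north to $t$, and follow the dual forest of $m$ until it first meets a cycle $\delta$. This arc joins the left of $\gamma$ to $\delta$. As $t$ lies on no cycle, the arc never returns to $t$. Hence $\delta$, and the part of the arc beyond the north-west corner, also lie in the dual forest of $m'$. That part sets off westwards, so it joins the left of $\gamma'$ to the same side of $\delta$. By $(*)$, $[\gamma]=[\gamma']$.
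\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Local construction}

Consider a triangle $t$ in a decoration of type $s=\pm1$. Rename its vertices by setting $(a,b)=(w,z)$ if $s=1$, and $(a,b)=(z,w)$ if $s=-1$. A matching of $\GD_1$ is essential, with the given types, exactly when every $b$ takes its inner edge. This uses up the inner edges. The sites $a,v,t$ can then take three distinct edges in the seven ways listed in Table~\ref{tab:states}. Its last column is explained in Section~\ref{sec:weights}.

\begin{table}[ht]
\centering
\begin{tabular}{lc|ccc|c|c}
&state&$a$ takes&$v$ takes&$t$ takes&free side&weight\\\hline
      &1&$av$&$vb$&$ab$&none&$s(1-p)^2$\\
closed&2&$ab$&$vb$&$av$&none&$sp(1-p)$\\
      &3&$ab$&$av$&$vb$&none&$s(1-p)$\\\hline
      &4&$av$&long edge&$vb$&$ab$&$(1-p)\lambda$\\
open  &5&$ab$&long edge&$vb$&$av$&$p\lambda$\\
      &6&$ab$&long edge&$av$&$vb$&$p\lambda$\\
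      &7&$av$&long edge&$ab$&$vb$&$(1-p)\lambda$
\end{tabular}
\caption{The states of a triangle.}\label{tab:states}
\end{table}

\begin{defi}\label{def:family}
Let $\mb=(\Fb,\Fb^*)$ be a matching of $G_1$. The family $\Sc(\mb)$ consists of all outcomes of the following procedure. Choose a type for each decoration, and let every $b$ take its inner edge. Then fill in the dumbbell of each edge $\eb$ of $G_1$, independently of the others.
\begin{itemize}
\item[(V)] If $\eb$ is taken in $\mb$ by a vertex, the central face at that end takes the side $ab$. The triangle at that end is put in state 4, and the other one in any closed state.
\item[(F)] If $\eb$ is taken in $\mb$ by a face, the large face on that side takes any of the three edges of the dumbbell that it borders there. If it takes the long edge, both triangles are put in any closed states. If it takes a side of a triangle, this triangle is put in any state leaving that side free, and the other one in any closed state.
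\end{itemize}
\end{defi}

Every outcome uses each site and each edge of $\GD_1$ once. By Lemma~\ref{lem:temperley}, it is an essential pair. The next proposition gives Point~1 of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:partition}
Every essential matching $m$ of $\GD_1$ arises from exactly one matching $\mb$ of $G_1$ and one set of choices.
\end{prop}

\begin{proof}
The types and the states can be read from $m$. In each dumbbell, the sites $a,v,t$ of the two triangles take six of the seven edges. So the sites still to be accounted for are the central and large faces, that is, the sites of $G_1$, and there remains one edge in each dumbbell. Thus $m$ matches the sites of $G_1$ bijectively with incident edges of $G_1$. This is the only possible $\mb$. At most one triangle of a dumbbell is open, since an open triangle uses the long edge. Hence each dumbbell is filled as in (V) or (F).
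\end{proof}

\subsection{The construction preserves homology}

We prove Point~2. Let $m=(F,F^*)\in\Sc(\mb)$. State 7 becomes state 6 when $a$ and $t$ exchange their edges. This is a flip, and it stays in $\Sc(\mb)$. By Lemma~\ref{lem:flip}, we may assume that no triangle is in state 7.

A path of $F$ that enters the decoration $\xb$ must leave it, since $F$ has no contractible cycle. In states 5 and 6 no edge of $F$ points to $v$. So the path leaves through the triangle in state 4, that is, along the edge of $\Fb$ going out of $\xb$. Contracting the decorations therefore maps the cycles of $F$ bijectively onto those of $\Fb$.

A path of $F^*$ starting at a large face $\phi$ crosses the dumbbell of the edge that $\phi$ takes in $\mb$. Either it crosses the long edge, or it enters a triangle in state 5 or 6 by one of the sides $av,vb$ and leaves by the other. In both cases it reaches the large face on the opposite side, as $\Fb^*$ does. Every cycle of $F^*$ visits a large face, because it is not contractible. So the cycles of $F^*$ are those of $\Fb^*$ up to homotopy, and $H(m)=H(\mb)$.

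\subsection{The construction preserves weights}\label{sec:weights}

We prove Point~3. Fix the types $s_\xb$. In a triangle of type $s$, put
\[
p=e^{-is\theta},\qquad \lambda=\omega(v,v')=-2i\sin\theta=-s(1-p)(1+\bar p).
\]
For both types, \eqref{eq:omega} reads
\[
\omega(a,v)=\omega(v,b)=s(1-p),\quad \omega(a,b)=sp,\quad \omega(v,a)=s(\bar p-1),\quad \omega(b,\text{inner})=s.
\]
The last column of Table~\ref{tab:states} is the product of the weights of the edges leaving $a$, $b$ and $v$. Thus $\omega(F)$ is the product of these entries over all triangles, and its sum over the choices in (V) and (F) factors over the dumbbells.

The three closed states have total weight
\[
c=2s(1-p)=4i\sin\tfrac\theta2\;e^{-is\theta/2}.
\]
We factor $c$ out of every triangle. By \eqref{eq:angles}, this gives the prefactor
\begin{equation}\label{eq:prefactor}
\prod_{\eb\in E(G_1)}\Bigl(-16\sin^2\frac{\theta_\eb}2\Bigr)\prod_{\xb\in V(G_1)}(-is_\xb).
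\end{equation}
The closed states of a triangle now contribute $1$ in total, and what remains of each dumbbell is as follows.
\begin{itemize}
\item[(V)] State 4 contributes $(1-p)\lambda/c=-is_\xb\sin\theta$, where $\xb$ is the vertex taking $\eb$.
\item[(F)] State 5 contributes $p\lambda/c=-\frac12(1+p)$, and states 6 and 7 together contribute $\lambda/c=-\frac12(1+\bar p)$. So for either type, a free side $vw$ contributes $-\frac12(1+\bar q)$ and a free side $vz$ contributes $-\frac12(1+q)$. The large face chooses among the long edge, the side $vw$ of one triangle and the side $vz$ of the other. The total is
\[
1-\tfrac12(1+\bar q)-\tfrac12(1+q)=-\cos\theta .
\]
\end{itemize}
Each vertex $\xb$ takes exactly one edge, and $(-is_\xb)^2=-1$. Multiplying by \eqref{eq:prefactor}, we obtain
\[
\prod_{\eb\in E(G_1)}\Bigl(-16\sin^2\frac{\theta_\eb}2\Bigr)\prod_{\eb\in\Fb}(-\sin\theta_\eb)\prod_{\eb\notin\Fb}(-\cos\theta_\eb)
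=\prod_{\eb\in E(G_1)}\Bigl(16\sin^2\frac{\theta_\eb}2\cos\theta_\eb\Bigr)\prod_{\eb\in\Fb}\tan\theta_\eb .
\]
This is the same for each of the $2^{|V(G_1)|}$ choices of types, which proves Point~3 and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{rem}
Our families are those of \cite{dT1}. Her induction starts from the members of $\Sc(\mb)$ in which every large face takes a long edge, and each of her moves lets a large face trade its long edge for another edge of the same dumbbell. So her family is contained in ours, and both collections partition the same set.
\end{rem}

As in \cite{dT1}, the identity between the polynomials follows, with its constant.

\begin{cor}[\cite{BdT1,BdT2}]
With the signs $\sigma$ of \eqref{eq:gauge},
\[
\Pd(\sigma_1\chi_1,\sigma_2\chi_2)=2^{|V(G_1)|}\prod_{\eb\in E(G_1)}\Bigl(\cot^2\frac{\theta_\eb}2-1\Bigr)\,\Pl(\chi).
\]
\end{cor}

\begin{proof}
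Theorem~\ref{thm:main} gives $\Pd^0=\mathbf C\,\Pl$. In \eqref{eq:gauge} we have $\prod_x|f_x|^2=\prod_\eb16\sin^4\frac{\theta_\eb}2$, and $\cos\theta/\sin^2\frac\theta2=\cot^2\frac\theta2-1$.
\end{proof}

\end{document}
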